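\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\CC}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\Q}{\mathsf Q}
\newcommand{\rr}{\mathbf r}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Irr}{\operatorname{Irr}}
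\newcommand{\ev}{\operatorname{ev}}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\title[Types A and B: a short proof]{A short proof of the correspondence
between quantum affine algebras of types A and B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashiwara, Kim and Oh obtained an exact tensor functor from a localization
$\T_{2n}$ of the module category of the quiver Hecke algebra of type
$A_\infty$ to the Hernandez--Leclerc category of type $B_n^{(1)}$. They proved
that it identifies the Grothendieck rings together with their bases of simple
objects. We give a short proof of this theorem. The functor is obtained, with
no adjustment of $R$-matrices, by viewing $\T_{2n}$ as a tensor subcategory of
an ordinary localization. The isomorphism follows from a count: on each side,
the generators form $\binom{2n}{2}$ orbits under duality. The correspondence
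between the simple modules of types $A^{(1)}_{2n-1}$, $A^{(2)}_{2n-1}$ and
$B_n^{(1)}$ is a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an affine Kac--Moody algebra $\g$, and write $\CC_\g$ for the tensor
category of finite-dimensional integrable $U_q'(\g)$-modules. Much of its
structure is visible in the Hernandez--Leclerc subcategory $\CC^0_\g$
(\cite{HL10}), whose Grothendieck ring is a polynomial ring in countably many
fundamental modules. Kang, Kashiwara and Kim \cite{KKK} attached to a family of
fundamental modules a quiver Hecke algebra and a \emph{duality functor} from
its modules to $\CC_\g$. In type $A^{(1)}_{N-1}$ they studied a family whose
quiver Hecke algebra has type $A_\infty$. From the category $\A$ of its
finite-dimensional graded modules they built a tensor category $\T_N$, in which
segments of length greater than $N$ vanish and segments of length $N$ become
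trivial. They showed that, once gradings are forgotten, $\T_N$ and
$\CC^0_{A^{(1)}_{N-1}}$ have the same Grothendieck ring and the same classes of
simple objects. The analogue for $A^{(2)}_{N-1}$ is in \cite{KKKO3}.

Kashiwara, Kim and Oh \cite{KKO} discovered that, for $N=2n$, the category
$\T_N$ also governs type $B_n^{(1)}$. Their theorem says that a duality functor
$\F\colon\A\to\CC^0_{B_n^{(1)}}$ factors through an exact tensor functor
$\tF\colon\T_N\to\CC^0_{B_n^{(1)}}$, and that $\tF$ induces a ring isomorphism
\[
K(\T_N)_{q=1}\isoto K\bigl(\CC^0_{B_n^{(1)}}\bigr)
\]
which matches the classes of simple objects. It was extended to other families
of modules in \cite{KKOP22}, within the same framework. The resulting
isomorphism between types $A$ and $B$ has been lifted to quantum Grothendieck
rings in \cite{HO,FHOO}, and a general theory of duality functors for finite
Cartan types is developed in \cite{KKOP24}.

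Two steps account for most of the proof in \cite{KKO}. To descend $\F$ to
$\T_N$, one computes its effect on the central structure of the segments of
length $N$, and solves a system of equations in power series in order to
renormalize the $R$-matrices. To separate simple objects, one uses the rigidity
of $\T_N$, Vazirani's description of the crystal of multisegments \cite{V}, a
cancellation theorem for heads of tensor products, and an induction on
multisegments.

\medskip
The purpose of this paper is to prove the theorem without any of these. Each of
the two steps is replaced by an elementary observation.

The first observation is that the weights of the segments of length $N$ span a
\emph{direct summand} of the root lattice. It follows that $\T_N$ is equivalent
to a tensor subcategory of the category $\T'_N$ in which these segments are
merely inverted. The functor $\F$ extends to $\T'_N$ for formal reasons, and we
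define $\tF$ by restriction (Theorem~\ref{thm:factor}). This works for every
normalization of the $R$-matrices.

The second observation is that injectivity follows from surjectivity. The ring
$K(\T_N)_{q=1}$ is generated by the segments of length less than $N$, and $\F$
turns a simple rotation of these segments into the duality of modules. The
rotation has $\binom N2$ orbits. The duality has $n(2n-1)$ orbits on the
fundamental modules of type $B_n^{(1)}$. These numbers agree, and a look at
linear terms shows that an equivariant surjection between two such polynomial
rings is bijective (Lemma~\ref{lem:count} and Theorem~\ref{thm:main}).

The rest of the argument is not new, but we include its proofs. The family of
modules and the computation of the images of segments are due to
\cite[\S\S2.2, 2.4]{KKO}. The fact that $\F$ sends a simple module to a simple
module or to zero goes back to Kashiwara and Park \cite{KP}; it is stated for
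quantum affine algebras in \cite{KKO} with the proof omitted. The first
observation is a categorical form of the familiar isomorphism
$A/(f-1)\simeq A[f^{-1}]_0$, for an element $f$ of degree one in a commutative
graded ring $A$. The second adapts the standard argument that a surjective
endomorphism of a finitely generated free algebra is injective. No theorem
proved in \cite{KKO} is assumed.

\medskip
Section~\ref{sec:prelim} states the general results that we quote and treats
the images of simple modules. Section~\ref{sec:B} contains the construction of
$\tF$ and the proof of the main theorem. Section~\ref{sec:AB} draws the
consequence for types $A$ and $B$.

\section{Background on quiver Hecke algebras and quantum affine algebras}
\label{sec:prelim}

The base field $\kk$ is the algebraic closure of $\mathbb C(q)$ in
$\bigcup_{m>0}\mathbb C((q^{1/m}))$. Tensor functors are strong monoidal
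functors. The grading shift is also denoted by $q$. For a category
$\mathcal C$ with a grading shift we put
$K(\mathcal C)_{q=1}=K(\mathcal C)/(q-1)K(\mathcal C)$, and we write
$\Irr(\mathcal C)_{q=1}$ for the set of simple objects up to isomorphism and
shift.

\subsection{The quiver Hecke algebra of type $A_\infty$}

Let $\{\epsilon_a\}_{a\in\Z}$ be an orthonormal basis of a lattice. Put
$\alpha_a=\epsilon_a-\epsilon_{a+1}$, $\Q=\bigoplus_a\Z\alpha_a$ and
$\Q^+=\sum_a\Z_{\ge0}\alpha_a$. For $\beta\in\Q^+$, let $R(\beta)$ be the
quiver Hecke algebra of type $A_\infty$ with parameters $Q_{a,a+1}(u,v)=u-v$
and $Q_{a,b}=1$ for $|a-b|>1$ (\cite{KL,R}; our conventions are those of
\cite{KKK}). Let $\A_\beta$ be the category of finite-dimensional graded
$R(\beta)$-modules, whose objects are said to have \emph{weight} $\beta$. The
convolution $\circ$ is an exact tensor product on
$\A=\bigoplus_\beta\A_\beta$.

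For $a<b$, let $L_{a,b}$ be the one-dimensional module in degree zero supported
on the word $(a,a+1,\dots,b-1)$. We call it a \emph{segment} of length $b-a$.
It has weight $\epsilon_a-\epsilon_b$, and it is the module $L(a,b-1)$ of
\cite{KKK,KKO}. Put $L(a)=L_{a,a+1}$. We need three standard facts.
\begin{enumerate}[({A}1)]
\item For $a<b<c$, there is an epimorphism $L_{a,b}\circ L_{b,c}\epi L_{a,c}$
with simple kernel (\cite[Proposition 4.2.3]{KKK}).
\item $K(\A)_{q=1}$ is the polynomial ring over $\Z$ in the classes
$[L_{a,b}]$. This is the dual PBW basis theorem (\cite{KL,KR}).
\item $\A$ has an exact contravariant involution which, up to grading shifts,
fixes simple modules and reverses convolution products
(\cite[\S3.2]{KL}, \cite[Theorem 2.2]{LV}).
\end{enumerate}

\subsection{Quantum affine algebras and $R$-matrices}

We follow \cite{AK,Kas,KKKO}. The category $\CC_\g$ is rigid. Let $\D$ be the
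right dual functor. It is an exact anti-equivalence which reverses tensor
products. It comes with perfect pairings $\ev\colon M\otimes\D M\to\kk$ in
$\CC_\g$, which give
\begin{equation}\label{eq:adj}
\Hom(M\otimes X,\kk)\simeq\Hom(X,\D M).
\end{equation}
A simple module $V$ is \emph{real} if $V\otimes V$ is simple. The fundamental
modules $V(\varpi_i)_x$, $x\in\kk^\times$, are real.

The universal $R$-matrix gives a formal series $R_{V,M}(z)$ of linear maps
$V\otimes M\to M\otimes V$. It is functorial in $M$ and satisfies
\begin{equation}\label{eq:hex}
R_{V,M\otimes M'}(z)=\bigl(M\otimes R_{V,M'}(z)\bigr)\circ
\bigl(R_{V,M}(z)\otimes M'\bigr).
\end{equation}
If $V$ and $M$ are simple, then $R_{V,M}(z)=a_{V,M}(z)\,\rr_{V,M}(z)$. Here
$a_{V,M}(z)\in\kk((z))^\times$, the factor $\rr_{V,M}(z)$ is a Laurent
polynomial, and $\rr_{V,M}:=\rr_{V,M}(1)$ is a non-zero module homomorphism.

\begin{theorem}[{\cite[Theorem 3.12]{KKKO}}]\label{thm:head}
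Let $V$ and $W$ be simple modules, one of which is real. Then $V\otimes W$ has
a simple head, and it is isomorphic to $\Img\rr_{V,W}$.
\end{theorem}

The next lemma rests on the identity used for quiver Hecke algebras in
\cite[Proposition 3.2.9]{KKKO18}.

\begin{lemma}\label{lem:image}
Let $V$ be a real simple module and $W$ a simple module. The image of any
homomorphism $f\colon V\otimes W\to W\otimes V$ is simple or zero.
\end{lemma}

\begin{proof}
Put $\rr=\rr_{V,W}$. Functoriality gives
$(f\otimes V)\circ R_{V,V\otimes W}(z)=R_{V,W\otimes V}(z)\circ(V\otimes f)$.
Expand both sides by \eqref{eq:hex}, cancel $a_{V,V}(z)a_{V,W}(z)$, and set
$z=1$. Since $V\otimes V$ is simple, $\rr_{V,V}$ is a non-zero scalar, and we
get
\[
(f\otimes V)\circ(V\otimes\rr)=(\rr\otimes V)\circ(V\otimes f).
\]
For $g\colon V\otimes W\to W\otimes V$, put
$\hat g=(W\otimes\ev)\circ(g\otimes\D V)\colon V\otimes W\otimes\D V\to W$.
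Tensor the last identity on the right with $\D V$ and compose with
$W\otimes V\otimes\ev$. The result is
\[
f\circ(V\otimes\hat\rr)=\rr\circ(V\otimes\hat f).
\]
The homomorphism $\hat\rr$ is non-zero, and hence surjective because $W$ is
simple. Thus $\Img f\subset\Img\rr$, and Theorem~\ref{thm:head} applies.
\end{proof}

\subsection{Duality functors}

Let $d_{i,j}(z)$ be the denominator of the normalized $R$-matrix of
$V(\varpi_i)$ and $V(\varpi_j)_z$. The \emph{quiver} of a family of fundamental
modules has as many arrows from $V(\varpi_i)_x$ to $V(\varpi_j)_y$ as the order
of vanishing of $d_{i,j}(z)$ at $z=y/x$.

\begin{theorem}[{\cite[\S3]{KKK}}]\label{thm:KKK}
Let $\{V_a\}_{a\in\Z}$ be pairwise non-isomorphic fundamental modules. Suppose
that their quiver has one arrow between $V_a$ and $V_{a+1}$ for each $a$, and
no other arrows. Then there is an exact tensor functor $\F\colon\A\to\CC_\g$
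with $\F(L(a))\simeq V_a$. Both $\F$ and its tensor structure are independent
of the gradings of modules.
\end{theorem}

In \cite{KKK}, an arrow from $V_{a+1}$ to $V_a$ changes the sign of
$Q_{a,a+1}$; this is undone by changing the signs of the generators
$\tau_ke(\nu)$ with $(\nu_k,\nu_{k+1})=(a,a+1)$. More generally, the
construction involves a normalization of the $R$-matrices, called a
\emph{duality coefficient} in \cite{KKO}. It may be chosen arbitrarily, since
we use only the properties of $\F$ listed in the theorem.

\begin{prop}\label{prop:simple}
If $M\in\A$ is simple, then $\F(M)$ is simple or zero.
\end{prop}

\begin{proof}
We ignore gradings and argue by induction on the height of the weight $\beta$
of $M$. If $\beta=0$, then $\F(M)\simeq\kk$. Otherwise, for some $a$, the
restriction of $M$ to $R(\alpha_a)\otimes R(\beta-\alpha_a)$ is non-zero, and
so contains a simple submodule $L(a)\boxtimes M'$. Frobenius reciprocity gives
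an epimorphism $L(a)\circ M'\epi M$, and (A3) turns it into a monomorphism
$M\hookrightarrow M'\circ L(a)$. Hence $\F(M)$ is the image of a homomorphism
$V_a\otimes\F(M')\to\F(M')\otimes V_a$. The claim follows from the induction
hypothesis and Lemma~\ref{lem:image}.
\end{proof}

\section{The duality functor in type B}\label{sec:B}

\subsection{Fundamental modules of type $B_n^{(1)}$}

Let $n\ge2$ and $N=2n$, and let $\g$ be of type $B_n^{(1)}$. Spectral
parameters are normalized as in \cite[\S2.1]{KKO}. Put
$\xi=(-1)^{n+1}q^{n+1/2}$, and for $m\in\Z$ define
\[
V(i,m)=V(\varpi_i)_{(-1)^{i-1}\xi q^m}\quad(1\le i<n),\qquad
V(n,m)=S_m=V(\varpi_n)_{q^m}.
\]
These modules are pairwise non-isomorphic and have dimension greater than one.
The category $\CC^0=\CC^0_{B_n^{(1)}}$ is the smallest full subcategory of
$\CC_\g$ which contains them and is stable under subquotients, extensions and
tensor products. We use the following facts.
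\begin{enumerate}[({B}1)]
\item $K(\CC^0)$ is the polynomial ring over $\Z$ in the classes $[V(i,m)]$
(\cite{FR}; see also \cite[\S3.7]{HL10}).
\item $\D V(i,m)\simeq V(i,m+N-1)$ (\cite{AK}).
\item There are epimorphisms (Dorey's rule, \cite{CP,Oh})
\[
S_m\otimes V(1,m)\epi S_{m+2},\qquad
S_{m+i+1}\otimes S_{m+N-i}\epi V(i,m)\quad(1\le i<n).
\]
\item The denominators involving only $\varpi_1$ and $\varpi_n$ are
(\cite{Oh})
\begin{gather*}
d_{1,1}(z)=(z-q^2)(z-q^{N-1}),\qquad d_{1,n}(z)=d_{n,1}(z)=z-\xi,\\
d_{n,n}(z)=(z-q)(z-q^3)\cdots(z-q^{N-1}).
\end{gather*}
\end{enumerate}

\subsection{A family with quiver of type $A_\infty$}

Following \cite[\S2.2]{KKO}, we put
\[
V_0=S_0,\qquad V_a=V(1,2a-2)\quad(1\le a\le N-2),\qquad V_{N-1}=S_{3N-5},
\]
and extend the family to all $a\in\Z$ by $V_{a+N}=\D^2V_a$. By (B2), this adds
$2N-2$ to the index $m$. By (B4) and $\xi^2=q^{N+1}$, the arrows among the
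modules $V(1,m)$ and $S_m$ are
\begin{gather*}
V(1,m)\to V(1,m+2),\quad V(1,m)\to V(1,m+N-1),\quad S_m\to V(1,m),\\
V(1,m)\to S_{m+N+1},\quad S_m\to S_{m+k}\ \ (k=1,3,\dots,N-1).
\end{gather*}
Our family consists of the $V(1,m)$ with $m$ even and $m\not\equiv-2$, and the
$S_m$ with $m\equiv0$ or $N-3$, all congruences being modulo $2N-2$. So its
arrows are $V_0\to V_1\to\cdots\to V_{N-1}\leftarrow V_N$ and their translates
by multiples of $N$. Theorem~\ref{thm:KKK} now provides a functor $\F$. Every
simple object of $\A$ is a quotient of a convolution of modules $L(a)$, up to a
shift. Hence $\F$ takes values in $\CC^0$.

\subsection{Images of segments}

Put $W_{a,b}=\F(L_{a,b})$, so that $W_{a,a+1}\simeq V_a$. By
Proposition~\ref{prop:simple}, each $W_{a,b}$ is simple or zero.

\begin{lemma}\label{lem:glue}
Let $a<b<c$. Then $W_{a,c}$ is a quotient of $W_{a,b}\otimes W_{b,c}$.
Moreover:
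\begin{enumerate}[\rm(i)]
\item If $W_{a,b}$ and $W_{b,c}$ are fundamental, and $Z$ is a simple quotient
of $W_{a,b}\otimes W_{b,c}$ by a non-zero submodule, then $W_{a,c}\simeq Z$.
\item If $W_{a,c}\simeq\kk$, then $W_{a,b}$ is simple and
$W_{b,c}\simeq\D W_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A1) and Proposition~\ref{prop:simple}, there is an epimorphism
$W_{a,b}\otimes W_{b,c}\epi W_{a,c}$ whose kernel is simple or zero. In (i) the
tensor product has length at least two, so $W_{a,c}\ne0$. Then $W_{a,c}$ and
$Z$ are both isomorphic to its simple head (Theorem~\ref{thm:head}). In (ii)
both factors are non-zero, hence simple, and \eqref{eq:adj} gives a non-zero
homomorphism $W_{b,c}\to\D W_{a,b}$.
\end{proof}

\begin{prop}\label{prop:segments}
\hfill
\begin{enumerate}[\rm(i)]
\item $W_{0,b}\simeq S_{2b-2}$ for $1\le b\le N-1$.
\item $W_{a,a+N}\simeq\kk$ for every $a$, and $W_{a,b}=0$ for $b>a+N$.
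\item $W_{b,a+N}\simeq\D W_{a,b}$ for $a<b<a+N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $W_{0,1}\simeq S_0$. For $1\le b\le N-2$, (B3) gives
$S_{2b-2}\otimes V_b\epi S_{2b}$, with non-zero kernel by dimension. Apply
Lemma~\ref{lem:glue}(i) and induction on $b$.

(ii) By (i) and (B2), we have $V_{N-1}\simeq\D W_{0,N-1}$. So
Lemma~\ref{lem:glue}(i), applied to $\ev$, gives $W_{0,N}\simeq\kk$. Next, for
any $a$, put $U=W_{a+1,a+N}$. Then
\[
W_{a,a+N}\simeq\kk\iff U\simeq\D V_a\iff V_{a+N}\simeq\D U
\iff W_{a+1,a+N+1}\simeq\kk.
\]
The middle equivalence holds because $V_{a+N}=\D^2V_a$. The outer ones follow
from the two parts of Lemma~\ref{lem:glue}, since either of the middle
conditions makes $U$ fundamental. Hence $W_{a,a+N}\simeq\kk$ for all $a$.

Now $W_{a,a+N+1}$ is a quotient of both $V_a\otimes\kk$ and
$\kk\otimes V_{a+N}$. These are non-isomorphic simple modules, so it is zero.
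For $b>a+N+1$, the module $W_{a,b}$ is a quotient of
$W_{a,a+N+1}\otimes W_{a+N+1,b}=0$.

(iii) This follows from (ii) and Lemma~\ref{lem:glue}(ii).
\end{proof}

Part (iii) suggests the permutation
\begin{equation}\label{eq:sigma}
\sigma(a,b)=(b,a+N)\quad\text{of the set}\quad
I=\{(a,b)\in\Z^2\mid a<b<a+N\}.
\end{equation}
Its inverse is $(a,b)\mapsto(b-N,a)$.

\begin{corollary}\label{cor:onto}
The ring homomorphism $K(\A)_{q=1}\to K(\CC^0)$ induced by $\F$ is surjective.
\end{corollary}

\begin{proof}
The set of classes $[W_{a,b}]$ with $(a,b)\in I$ is stable under $\D^{\pm1}$
and contains $[S_0],[S_2],\dots,[S_{2N-4}]$. As $N-1$ is odd, these indices
represent all residues modulo $N-1$. By (B2), every $S_m$ is therefore one of
the $W_{a,b}$. By (B3), every $V(i,m)$ is then a composition factor of $\F(X)$
for some $X\in\A$. By exactness and Proposition~\ref{prop:simple}, it is
isomorphic to $\F(M)$ for a composition factor $M$ of $X$. Now use (B1).
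\end{proof}

\subsection{The categories $\T'_N$ and $\T_N$}

We recall the constructions of \cite[\S\S4.4--4.5 and Appendix A]{KKK}, which
concern $\A$ alone. Let $\mathcal S_N$ be the smallest Serre subcategory of
$\A$ which contains all the $L_{a,a+N+1}$ and is stable under convolution with
any object on either side. Put $\B=\A/\mathcal S_N=\bigoplus_\beta\B_\beta$. We
give $\A$ and $\B$ the tensor product
\[
X\star Y=q^{B(\alpha,\beta)}X\circ Y
\qquad\text{($X$ of weight $\alpha$, $Y$ of weight $\beta$),}
\]
where $B$ is the bilinear form with
$B(\epsilon_a,\epsilon_b)=-\sum_{k>0}(\epsilon_{a+kN},\epsilon_b)$.

The segments $C_a=L_{a,a+N}$ form a commuting family of central objects of
$(\B,\star)$ (\cite[Theorem 4.5.8]{KKK}). Their weights
$\gamma_a=\epsilon_a-\epsilon_{a+N}$ are linearly independent. Put
$\Gamma=\bigoplus_a\Z\gamma_a$ and $\Gamma^+=\sum_a\Z_{\ge0}\gamma_a$. For
$\gamma\in\Gamma^+$, let $C^\gamma$ be the product of $C_a$'s which has weight
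$\gamma$.

The tensor category $\T'_N$ is obtained by inverting the $C_a$. Its objects are
the pairs $(X,\gamma)$ with $X\in\B$ and $\gamma\in\Gamma$. Its product is
$(X,\gamma)\star(Y,\gamma')=(X\star Y,\gamma+\gamma')$, and
\begin{equation}\label{eq:homprime}
\Hom_{\T'_N}\bigl((X,\gamma),(Y,\gamma')\bigr)
=\varinjlim_{\delta}\Hom_\B\bigl(X\star C^{\gamma+\delta},
Y\star C^{\gamma'+\delta}\bigr),
\end{equation}
where $\delta\in\Gamma$ satisfies $\gamma+\delta,\gamma'+\delta\in\Gamma^+$.
For $X\in\B_\alpha$, we say that $(X,\gamma)$ has weight $\alpha+\gamma$.
Morphisms between objects of different weights are zero.

The tensor category $\T_N$ is obtained by making the $C_a$ isomorphic to the
unit $\one$. It has the same objects as $\B$. For $X\in\B_\alpha$ and
$Y\in\B_\beta$,
\begin{equation}\label{eq:hom}
\Hom_{\T_N}(X,Y)=
\varinjlim_{\substack{\mu,\nu\in\Gamma^+\\ \alpha+\mu=\beta+\nu}}
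\Hom_\B\bigl(X\star C^{\mu},Y\star C^{\nu}\bigr),
\end{equation}
which is zero if $\alpha-\beta\notin\Gamma$. There are canonical tensor
functors
\[
\A\longrightarrow\B\xrightarrow{\ \Upsilon\ }\T'_N\xrightarrow{\ \Xi\ }\T_N,
\qquad\Upsilon(X)=(X,0),\quad\Xi(X,\gamma)=X,
\]
and $\Upsilon(C_a)\simeq(\one,\gamma_a)$. Let $\Omega\colon\A\to\T_N$ be their
composite. We quote two properties.
\begin{enumerate}[({T}1)]
\item If $\Psi\colon\B\to\mathcal C$ is a tensor functor and every $\Psi(C_a)$
is invertible, then $\Psi\simeq\Psi'\circ\Upsilon$ for a tensor functor
$\Psi'\colon\T'_N\to\mathcal C$ (\cite[Lemma A.6.1]{KKK}).
\item $\T_N$ is abelian and its tensor product is exact. The functor
$\Xi\circ\Upsilon$ is exact, and $\Omega$ sends a simple module to a simple
object or to zero (\cite[\S\S4.5, 4.7 and A.7]{KKK}).
\end{enumerate}
Since $\Omega$ is surjective on objects, (T2) shows that objects of $\T_N$ have
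finite length, and that each simple object is isomorphic to $\Omega(M)$ for a
simple module $M$. In particular $\Irr(\T_N)_{q=1}$ is a basis of
$K(\T_N)_{q=1}$.

\subsection{Passing to $\T_N$}

Modulo $\Gamma$, the vector $\epsilon_a$ depends only on $a\bmod N$, and
$\Q/\Gamma$ is the root lattice of type $A_{N-1}$. Therefore
\begin{equation}\label{eq:split}
\Q=\Gamma\oplus\Q_0,\qquad\text{where}\quad
\Q_0=\Z\alpha_1\oplus\cdots\oplus\Z\alpha_{N-1}.
\end{equation}
Let $\pi\colon\Q\to\Gamma$ be the projection. Let $\T^0\subset\T'_N$ be the
full subcategory of finite direct sums of objects with weights in $\Q_0$. It is
a tensor subcategory, because $\Q_0$ is a subgroup.

\begin{lemma}\label{lem:section}
The functor $\Xi$ restricts to an equivalence of tensor categories
$\T^0\isoto\T_N$.
\end{lemma}

\begin{proof}
Take $X\in\B_\alpha$ and $Y\in\B_\beta$, and let $(X,\gamma)$ and
$(Y,\gamma')$ have weights in $\Q_0$. If these weights are equal, then
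\eqref{eq:homprime} and \eqref{eq:hom} are the same inductive limit. If not,
then $\alpha-\beta\notin\Gamma$ by \eqref{eq:split}, and both spaces are zero.
So the restriction is fully faithful. It is essentially surjective, since $X$
is the image of $(X,-\pi(\alpha))\in\T^0$.
\end{proof}

\begin{theorem}\label{thm:factor}
There is an exact tensor functor $\tF\colon\T_N\to\CC^0$ with an isomorphism of
functors $\tF\circ\Omega\simeq\F$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:segments}(ii), $\F$ vanishes on $\mathcal S_N$. Since
$\F$ ignores gradings, it induces an exact tensor functor
$\F'\colon(\B,\star)\to\CC^0$. By the same proposition, $\F'(C_a)\simeq\kk$. So
(T1) gives a tensor functor $\F''\colon\T'_N\to\CC^0$ with
$\F''\circ\Upsilon\simeq\F'$. Let $\Sigma\colon\T_N\to\T^0$ be a quasi-inverse
of the equivalence in Lemma~\ref{lem:section}. It is a tensor functor, and so
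is
\[
\tF:=\F''\circ\Sigma.
\]

For $X\in\B_\beta$, the object $\Upsilon(X)\star(\one,-\pi(\beta))$ belongs to
$\T^0$, and its image under $\Xi$ is $\Xi\Upsilon(X)$. Thus it is isomorphic to
$\Sigma\Xi\Upsilon(X)$, and
\[
\tF\bigl(\Xi\Upsilon(X)\bigr)\simeq\F'(X)\otimes\F''(\one,-\pi(\beta))
\]
functorially in $X\in\B_\beta$. The last factor is isomorphic to $\kk$, being a
product of the $\F'(C_a)$ and their inverses. Choose such an isomorphism for
each $\beta$. As there are no non-zero morphisms between different $\B_\beta$,
these choices give an isomorphism $\tF\circ\Xi\circ\Upsilon\simeq\F'$.

It remains to prove exactness. By \eqref{eq:hom}, any morphism of $\T_N$ is
isomorphic to $\Xi\Upsilon(f)$ for some morphism $f$ of $\B$: multiply the
homogeneous summands of its source and target by suitable large $C^\mu$. Since
$\Xi\circ\Upsilon$ and $\F'$ are exact, $\tF$ preserves the kernel and the
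cokernel of $\Xi\Upsilon(f)$.
\end{proof}

\begin{remark}
The isomorphism $\tF\circ\Omega\simeq\F$ transports to $\F$ a tensor structure
for which the factorization is one of tensor functors. It may differ from the
tensor structure with which $\F$ was constructed. The special duality
coefficient of \cite[\S2.6]{KKO} serves to make the two agree; we neither need
nor construct it. Theorem~\ref{thm:main} below holds for every $\tF$ as in
Theorem~\ref{thm:factor}, and in particular for the functor of \cite{KKO}.
\end{remark}

\subsection{The Grothendieck ring}

\begin{lemma}\label{lem:count}
Let an infinite cyclic group $\langle\sigma\rangle$ act freely on two sets $I$
and $J$, with the same finite number of orbits. Then every surjective ring
homomorphism
\[
\phi\colon\Z[x_i\mid i\in I]\longrightarrow\Z[y_j\mid j\in J]
\]
which commutes with $\sigma$ is an isomorphism.
\end{lemma}

\begin{proof}
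The constant term $c_i$ of $\phi(x_i)$ depends only on the orbit of $i$.
Replacing $x_i$ by $x_i-c_i$, we may assume that it is zero. Let
$\lambda\colon\bigoplus_i\Z x_i\to\bigoplus_j\Z y_j$ send $x_i$ to the linear
part of $\phi(x_i)$. For any polynomial $f$, the linear part of $\phi(f)$ is
the image under $\lambda$ of the linear part of $f$. Hence $\lambda$ is
surjective. It is a homomorphism between free $\Z[\sigma^{\pm1}]$-modules of
the same finite rank, so it is bijective. It therefore extends to an
isomorphism of graded polynomial rings, again denoted by $\lambda$.

Now let $f\ne0$, and let $f_d$ be its non-zero homogeneous component of lowest
degree. The component of degree $d$ of $\phi(f)$ is $\lambda(f_d)\ne0$. Thus
$\phi$ is injective.
\end{proof}

We can now prove the theorem of Kashiwara, Kim and Oh.

\begin{theorem}\label{thm:main}
Let $\tF\colon\T_N\to\CC^0_{B_n^{(1)}}$ be an exact tensor functor with
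$\tF\circ\Omega\simeq\F$; one exists by Theorem~\ref{thm:factor}. Then $\tF$
sends simple objects to simple modules, and it induces a ring isomorphism
\[
[\tF]\colon K(\T_N)_{q=1}\isoto K\bigl(\CC^0_{B_n^{(1)}}\bigr)
\]
which maps $\Irr(\T_N)_{q=1}$ bijectively onto the set of classes of simple
modules.
\end{theorem}

\begin{proof}
Let $I$ and $\sigma$ be as in \eqref{eq:sigma}. Consider the ring homomorphisms
\[
\Z[x_{a,b}\mid(a,b)\in I]\xrightarrow{\ \psi\ }K(\T_N)_{q=1}
\xrightarrow{\ [\tF]\ }K(\CC^0),\qquad\psi(x_{a,b})=[\Omega(L_{a,b})].
\]
The functor $\Omega$ sends segments of length $N$ to $\one$ and longer segments
to zero. So $\psi$ is surjective by (A2). The map $[\tF]$ is surjective by
Corollary~\ref{cor:onto}.

By (B1), the ring $K(\CC^0)$ has polynomial generators indexed by
$J=\{1,\dots,n\}\times\Z$. By (B2), the ring automorphism induced by $\D$
permutes them according to $\sigma(i,m)=(i,m+N-1)$. The composite
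$\phi=[\tF]\circ\psi$ sends $x_{a,b}$ to $[W_{a,b}]$, so it commutes with
$\sigma$ by Proposition~\ref{prop:segments}(iii).

The action on $J$ is free and has $n(N-1)$ orbits. The action on $I$ is free,
since $\sigma$ adds $N$ to $a+b$. The permutation $\sigma^2$ of $I$ is the
translation by $(N,N)$, which has $N(N-1)$ orbits. Hence $\sigma$ has
$N(N-1)/2=n(N-1)$ orbits on $I$ as well. By Lemma~\ref{lem:count}, $\phi$ is
bijective. As $\psi$ is surjective, $[\tF]$ is bijective too.

Finally, a simple object of $\T_N$ has the form $\Omega(M)$ with $M$ simple,
and its image $\F(M)$ is simple or zero by Proposition~\ref{prop:simple}. So
the isomorphism $[\tF]$ sends each element of the basis $\Irr(\T_N)_{q=1}$ to
the class of a simple module or to zero. By injectivity, the images are
non-zero and distinct. By surjectivity, the class of every simple module
occurs.
\end{proof}

\section{Comparison of types A and B}\label{sec:AB}

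\subsection{The ring isomorphisms}

For $t=1$ by \cite{KKK}, and for $t=2$ by \cite{KKKO3}, there is a functor
$\tF^{(t)}\colon\T_N\to\CC^0_{A^{(t)}_{N-1}}$ which induces a ring isomorphism
\[
[\tF^{(t)}]\colon K(\T_N)_{q=1}\isoto K\bigl(\CC^0_{A^{(t)}_{N-1}}\bigr)
\]
and a bijection on the classes of simple objects. Together with
Theorem~\ref{thm:main}, this gives the following.

\begin{theorem}
For $n\ge2$ and $t=1,2$, the map
\[
\phi_t=[\tF]\circ[\tF^{(t)}]^{-1}\colon K\bigl(\CC^0_{A^{(t)}_{2n-1}}\bigr)
\longrightarrow K\bigl(\CC^0_{B_n^{(1)}}\bigr)
\]
is a ring isomorphism which restricts to a bijection between the classes of
simple modules.
\end{theorem}

\subsection{Independence of the choices}

For $a<b<a+N$, the module $W_{a,b+1}$ is a quotient of $W_{a,b}\otimes V_b$,
and it is non-zero by Proposition~\ref{prop:segments}(ii) and
Lemma~\ref{lem:glue}(ii). By Theorem~\ref{thm:head}, it is the head of this
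tensor product. So the modules $W_{a,b}$ are determined recursively by the
family $\{V_a\}$. Since $\psi$ is surjective, they determine $[\tF]$. Thus
$[\tF]$, $\phi_1$ and $\phi_2$ depend neither on the duality coefficient nor on
the splitting \eqref{eq:split}, and they coincide with the isomorphisms of
\cite{KKO}.

\end{document}
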